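\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lact}{\triangleright}
\newcommand{\blact}{\blacktriangleright}
\newcommand{\EM}{\mathbf{EM}}
\newcommand{\Kl}{\mathbf{Kl}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Pres}{\mathbf{Pres}}
\newcommand{\ev}{\mathrm{ev}}
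\newcommand{\id}{\mathrm{id}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\ihom}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Non-rigid reconstruction of module categories by evaluation at the unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stroiński and Zorman reconstruct module categories over a non-rigid abelian monoidal category $\C$ as Eilenberg--Moore categories of lax $\C$-module monads. We give a short proof of their theorem. Such a monad $T$ is an algebra in the category of lax module endofunctors of $\C$, and $\C$ acts on the modules over this algebra by precomposition. We show that evaluation at the monoidal unit identifies the cokernels of maps between certain free modules with the Eilenberg--Moore category of $T$. The latter thus inherits an action whose coherence needs no verification. Reconstruction, uniqueness of the action and the Morita theorem all follow from this description.
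\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A module category over a monoidal category $\C$ is easiest to work with when it is known to be a category of modules. Over a finite tensor category, Ostrik's theorem provides such a description: a finite module category with exact action is the category of modules over an algebra object of $\C$; see \cite[Theorem~1]{Os} and \cite[Theorem~7.10.1]{EGNO}, and \cite{DSPS,BZBJ} for variants. Without rigidity, algebra objects no longer suffice \cite[Example~2.20]{DSPS}. Stroiński and Zorman \cite{SZ} proved that lax $\C$-module monads can take their place. This article gives a simpler proof of that result.

We use their terminology. Let $\C$ be an abelian monoidal category and $\M$ an abelian $\C$-module category, both with enough projectives. An object $X\in\M$ is a \emph{closed $\C$-projective $\C$-generator} if
\begin{enumerate}
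\item the functor $-\lact X\colon\C\to\M$ has a right adjoint $\ihom{X,-}$;
\item this functor $-\lact X$ preserves projective objects;
\item every projective of $\M$ is a direct summand of $P\lact X$ for some projective $P\in\C$.
\end{enumerate}
We then call $(\M,X)$ a \emph{generating pair}, and write $T_X=\ihom{X,-\lact X}$. An action is called \emph{right exact} if each functor $V\lact-$ is right exact.

\begin{maintheorem}[{\cite[Theorems~5.1--5.4]{SZ}}]
Let $\C$ be an abelian monoidal category with enough projectives.
\begin{enumerate}
\item[(a)] For a generating pair $(\M,X)$, the monad $T_X$ is a right exact lax $\C$-module monad, and the comparison functor $K\colon\M\to\EM(T_X)$ is an equivalence. The action transported along $K$ extends the action on the Kleisli category.
\end{enumerate}
Suppose moreover that $V\otimes-$ is right exact for every $V\in\C$.
\begin{enumerate}
\item[(b)] For every right exact lax $\C$-module monad $T$ on $\C$, the Kleisli action extends to a right exact action on $\EM(T)$, uniquely up to equivalence. If the action on $\M$ in \textup{(a)} is right exact, then $K$ is an equivalence of $\C$-module categories for this action on $\EM(T_X)$.
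\item[(c)] The assignments $(\M,X)\mapsto T_X$ and $T\mapsto(\EM(T),T\one)$ induce inverse bijections
\[
\left\{\begin{array}{c}\text{generating pairs with}\\ \text{right exact action}\end{array}\right\}\Big/(\M\simeq\mathcal N)
\;\longleftrightarrow\;
\left\{\begin{array}{c}\text{right exact lax $\C$-module}\\ \text{monads on $\C$}\end{array}\right\}\Big/(\EM(T)\simeq\EM(S)),
\]
where $\simeq$ means equivalence of $\C$-module categories.
\end{enumerate}
The dual statements hold for injectives, left adjoints of $-\lact X$, left exact actions and left exact oplax $\C$-module comonads.
\end{maintheorem}

Right exactness of the monad, and of the action in both variables, are the standing assumptions under which the extended action is constructed in \cite[Section~3.3]{SZ}. We need only one variable. Section~\ref{sec:hyp} shows that the exactness conditions in (b) and (c) cannot be omitted.

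The proof in \cite{SZ} has three main steps.
\begin{enumerate}
\item Beck's monadicity theorem shows that $K$ is an equivalence.
\item An action on $\EM(T)$ is defined by Linton coequalizers \cite{Li}. Its coherence is proved by developing representable multiactegories, in analogy with \cite{AHL}.
\item Uniqueness is deduced by realizing $\EM(T)$ as a reflective subcategory of the finite cocompletion of the Kleisli category.
\end{enumerate}
The later account in \cite[Chapter~8]{Zo} also uses multicategorical techniques. For monoidal monads, the analogue of the second step has been carried out by diagram chasing \cite{Se} and by formal monad theory \cite{Bo}. For closed symmetric $\C$, the action can be obtained from an enrichment \cite[Section~1]{BR}.

Our argument finds $\EM(T)$ inside a category on which $\C$ already acts.
\begin{enumerate}
\item View $T$ as an algebra in the monoidal category of lax module endofunctors of $\C$. On its category $\Mod(T)$ of left modules, $\C$ acts strictly by $V\lact F=F(-\otimes V)$.
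\item Cokernels of maps between the free modules $T(-\otimes V)$ form a module subcategory $\Pres(T)$. By the Yoneda lemma, $F\mapsto F\one$ is an equivalence $\Pres(T)\to\EM(T)$.
\item For a generating pair, $N\mapsto\ihom{X,-\lact N}$ is a strict module functor $\M\to\Pres(T_X)$ that lifts $K$.
\end{enumerate}
No associator is constructed and no pentagon is checked. Uniqueness is a special case of the third step, and the lemma used for the second step also replaces Beck's theorem.

The closest precedent is Stroiński's work \cite{St}, to which we owe the idea of placing the algebra in a monoidal category larger than $\C$. There, a cyclic module category is recovered from free modules over an algebra of Tambara modules. A lax module endofunctor $F$ gives the Tambara module $\C(-,F-)$, so our free modules are instances of that construction. What we add is the passage to cokernels and their identification with $\EM(T)$. Our two preliminary lemmas are standard, and we include their proofs.

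Section~\ref{sec:prelim} contains conventions and these lemmas. Section~\ref{sec:action} constructs the action, and Section~\ref{sec:recon} completes the proof of the Main Theorem. Section~\ref{sec:morita}, which is not needed for that proof, shows that the relation on monads in (c) is Morita equivalence.

\section{Preliminaries}\label{sec:prelim}

Categories and functors are linear over a fixed field $\Bbbk$, and $\C$ is an abelian monoidal category. We suppress associativity and unit constraints, as the coherence theorem permits, and the word \emph{strict} is understood accordingly. If $\C$ is large, functor categories are formed in a larger universe.

\subsection{Lax module functors}

A \emph{lax module functor} $F$ between left $\C$-module categories carries natural maps $(F_\sa)_{V,M}\colon V\lact FM\to F(V\lact M)$ with
\begin{equation}\label{eq:lax}
(F_\sa)_{\one,M}=\id,\qquad
(F_\sa)_{V\otimes W,M}=(F_\sa)_{V,W\lact M}\circ\bigl(V\lact(F_\sa)_{W,M}\bigr).
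\end{equation}
It is \emph{strong} if these maps are invertible, and \emph{strict} if they are identities. A \emph{module transformation} $\alpha\colon F\to F'$ is a natural transformation with $\alpha_{V\lact M}\circ F_\sa=F'_\sa\circ(V\lact\alpha_M)$. Lax module functors compose by $(GF)_\sa=G(F_\sa)\circ G_\sa$. We write $\E$ for the resulting monoidal category of lax module endofunctors of $\C$. Its algebra objects are the \emph{lax $\C$-module monads} on $\C$.

Actions can be transported along equivalences of categories. A strong module functor whose underlying functor is an equivalence is an equivalence of module categories.

An object $N$ of a module category $\M$ defines a strict module functor $R_N=-\lact N\colon\C\to\M$, functorially in $N$. In particular $R_V=-\otimes V$ lies in $\E$ for $V\in\C$, and
\begin{equation}\label{eq:R}
R_NR_V=R_{V\lact N}.
\end{equation}

We use doctrinal adjunction \cite{Ke} in the following form. Let $G$ be right adjoint to a strong module functor $L\colon\C\to\M$, with counit $\varepsilon$. Then $G$ is a lax module functor, with $(G_\sa)_{V,N}$ the transpose of
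\begin{equation}\label{eq:doctrinal}
L(V\otimes GN)\cong V\lact LGN\xrightarrow{\;V\lact\varepsilon_N\;}V\lact N,
\end{equation}
and the unit and counit are module transformations. Hence $GL$ is a lax module monad.

The next statement is the lax form of the Yoneda lemma.

\begin{lemma}\label{lem:yoneda}
For $V\in\C$ and $F\in\E$, the map $\E(R_V,F)\to\C(V,F\one)$, $\alpha\mapsto\alpha_\one$, is bijective. The transformation corresponding to $f$ has components $(F_\sa)_{W,\one}\circ(W\otimes f)$.
\end{lemma}

\begin{proof}
The module transformation axiom at $(W,\one)$ reads $\alpha_W=(F_\sa)_{W,\one}\circ(W\otimes\alpha_\one)$, which gives injectivity. For any $f$, the stated components are natural in $W$. By the first identity in \eqref{eq:lax}, the component at $\one$ is $f$. By the second, they form a module transformation.
\end{proof}

\subsection{Monads}

Let $(T,\mu,\eta)$ be a monad on $\C$, and let $L_T\dashv U_T$ be the adjunction between $\C$ and the Eilenberg--Moore category $\EM(T)$. We write $TV$ also for the free module $L_TV$. Every module $(M,\nabla)$ has the canonical presentation \cite[Section~VI.7]{ML}, which is the cokernel sequence
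\begin{equation}\label{eq:beck}
T^2M\xrightarrow{\;\mu_M-T\nabla\;}TM\xrightarrow{\;\nabla\;}M\longrightarrow0 .
\end{equation}
If $T$ is right exact, then $U_T$ creates kernels and cokernels. Thus $\EM(T)$ is abelian and $U_T$ is exact and faithful.

The Kleisli category $\Kl(T)$ has the objects of $\C$ and the morphisms $\Kl(T)(W,W')=\C(W,TW')$. It embeds in $\EM(T)$ by $\iota(W)=TW$ and $\iota(f)=\mu\circ Tf$. For a lax module monad, the \emph{Kleisli action} is
\begin{equation}\label{eq:kleisli}
V\lact W=V\otimes W,\qquad g\lact f=(T_\sa)_{V',W'}\circ(g\otimes f)
\quad\text{for } g\colon V\to V',\ f\colon W\to TW'.
\end{equation}
An action on $\EM(T)$ \emph{extends} the Kleisli action if $\iota$ admits a strong module functor structure.

\subsection{Presentations}

For a class $\mathcal P$ of objects in a category with cokernels, let $\langle\mathcal P\rangle$ be the full subcategory of cokernels of morphisms between objects of $\mathcal P$. The following argument is the usual one in Morita theory; compare \cite{Ga}.

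\begin{lemma}\label{lem:pres}
Let $H\colon\mathcal A\to\mathcal B$ be a cokernel-preserving functor between categories with cokernels. Suppose that
\begin{equation}\label{eq:H}
H\colon\mathcal A(P,A)\longrightarrow\mathcal B(HP,HA)
\end{equation}
is bijective for all $P\in\mathcal P$ and $A\in\mathcal A$. Then it is bijective for all $P\in\langle\mathcal P\rangle$ and $A\in\mathcal A$, and $H$ restricts to an equivalence $\langle\mathcal P\rangle\to\langle H\mathcal P\rangle$.
\end{lemma}

\begin{proof}
Let $Q$ be the cokernel of $P_1\to P_0$, with $P_0,P_1\in\mathcal P$. Then $\mathcal A(Q,A)$ is the kernel of $\mathcal A(P_0,A)\to\mathcal A(P_1,A)$, and the same holds after applying $H$. This proves the first claim, and hence full faithfulness. Any morphism $HP_1\to HP_0$ is of the form $Hd$, so its cokernel is $H(\operatorname{coker}d)$. This proves essential surjectivity.
\end{proof}

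\section{Extending the Kleisli action via lax module endofunctors}\label{sec:action}

In this section every $V\otimes-$ is right exact, and $T$ is a right exact lax module monad on $\C$.

\begin{definition}
Let $\Mod(T)$ be the category of left modules over the algebra $T$ in $\E$. An object is thus a functor $F\in\E$ with an associative and unital module transformation $\nabla\colon TF\to F$. By \eqref{eq:R}, precomposition
\[
V\lact F=FR_V
\]
is a strict action of $\C$ on $\Mod(T)$. Evaluation at the unit is the functor
\[
\ev\colon\Mod(T)\longrightarrow\EM(T),\qquad (F,\nabla)\longmapsto(F\one,\nabla_\one).
\]
It sends the free module $TR_V$ to the free module $TV$.
\end{definition}

\begin{lemma}\label{lem:mod}
\begin{enumerate}
\item[(i)] The category $\Mod(T)$ has cokernels, and they are computed pointwise. In particular, $\ev$ and the functors $V\lact-$ preserve them.
\item[(ii)] The map $\ev\colon\Mod(T)(TR_V,F)\to\EM(T)(TV,F\one)$ is bijective for all $V$ and $F$.
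\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $q\colon F'\to Q$ be the pointwise cokernel of a morphism $\alpha\colon F\to F'$. By right exactness, $V\otimes q$ and $Tq$ are cokernels of $V\otimes\alpha$ and $T\alpha$. Since $\alpha$ commutes with the lax structures and the $T$-actions, there are unique maps $Q_\sa$ and $\nabla\colon TQ\to Q$ with
\[
Q_\sa\circ(V\otimes q)=q\circ F'_\sa,\qquad \nabla\circ Tq=q\circ\nabla .
\]
Each axiom for $Q$ is an equality of two maps whose domain is obtained from a value of $Q$ by applying functors $V\otimes-$ and $T$. Applying the same functors to $q$ gives an epimorphism. After precomposing with it, the equality follows from the same axiom for $F'$. For the same reason, if a morphism of $\Mod(T)$ annihilates $\alpha$, then its pointwise factorization through $q$ is a morphism of $\Mod(T)$.

(ii) The two free module adjunctions identify this map with the bijection $\E(R_V,F)\to\C(V,F\one)$ of Lemma~\ref{lem:yoneda}.
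\end{proof}

Put $\Pres(T)=\langle\,TR_V: V\in\C\,\rangle\subseteq\Mod(T)$.

\begin{theorem}\label{thm:action}
The category $\Pres(T)$ is a $\C$-module subcategory of $\Mod(T)$, and $\ev\colon\Pres(T)\to\EM(T)$ is an equivalence. The action $\blact$ on $\EM(T)$ transported along this equivalence is right exact and extends the Kleisli action.
\end{theorem}

\begin{proof}
The functor $V\lact-$ preserves cokernels and sends $TR_W$ to $TR_{V\otimes W}$, so it preserves $\Pres(T)$. By Lemma~\ref{lem:mod}, we may apply Lemma~\ref{lem:pres} to $\ev$. It gives an equivalence from $\Pres(T)$ to $\langle\,TV:V\in\C\,\rangle$, which is all of $\EM(T)$ by \eqref{eq:beck}.

Let $\Lambda\colon\EM(T)\to\Pres(T)\subseteq\Mod(T)$ be a quasi-inverse. The first claim of Lemma~\ref{lem:pres} gives
\begin{equation}\label{eq:adj}
\Mod(T)(\Lambda M,F)\cong\EM(T)(M,F\one)\qquad\text{for all }F\in\Mod(T).
\end{equation}
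Thus $\Lambda$ is left adjoint to $\ev$ and preserves cokernels. Hence so does $V\blact-=\ev\circ(V\lact-)\circ\Lambda$.

By Lemma~\ref{lem:mod}(ii), there is a unique functor $J\colon\Kl(T)\to\Pres(T)$ with $JW=TR_W$ and $\ev\circ J=\iota$. For $f\colon W\to TW'$, the formula in Lemma~\ref{lem:yoneda} gives
\begin{equation}\label{eq:J}
(Jf)_V=\mu\circ T\bigl((T_\sa)_{V,W'}\circ(V\otimes f)\bigr)=\iota(V\lact f).
\end{equation}
For $g\colon V\to V'$ in $\C$, it follows that $\ev(g\lact Jf)=(Jf)_{V'}\circ T(g\otimes W)=\iota(g\lact f)$. Since $\ev$ is faithful on $\Pres(T)$, we get $g\lact Jf=J(g\lact f)$. So $J$ is a strict module functor, and $\iota=\ev\circ J$ is a strong one.
\end{proof}

\begin{remark}
Apply $\Lambda$ to \eqref{eq:beck} and evaluate at $V$ using \eqref{eq:J}. This gives
\[
V\blact M\cong\operatorname{coker}\Bigl(T(V\otimes TM)\xrightarrow{\;\mu\circ T(T_\sa)-T(V\otimes\nabla)\;}T(V\otimes M)\Bigr),
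\]
which is the Linton coequalizer of \cite{SZ}. In particular, if $\otimes$ is right exact in both variables, then so is $\blact$.
\end{remark}

\section{Reconstruction}\label{sec:recon}

In this section $\C$ has enough projectives.

\subsection{From module categories to monads}

Fix a generating pair $(\M,X)$. Write $G=\ihom{X,-}$, let $\varepsilon$ be the counit of $R_X\dashv G$, and let $T=T_X=GR_X$, which is a lax module monad by doctrinal adjunction. The comparison functor is $KN=(GN,G\varepsilon_N)$. The exactness statement in the next lemma is from \cite[Section~4]{SZ}.

\begin{lemma}\label{lem:exact}
The functor $G$ is exact, $T$ is right exact, and $\M=\langle\,V\lact X:V\in\C\,\rangle$.
\end{lemma}

\begin{proof}
As a right adjoint, $G$ is left exact. Let $N\to N'$ be epic, and choose an epimorphism $P\to GN'$ with $P$ projective. Since $P\lact X$ is projective, the transpose $P\lact X\to N'$ lifts to $N$. So $P\to GN'$ factors through $GN$, and $GN\to GN'$ is epic. Thus $G$ is exact. The left adjoint $R_X$ is right exact, hence so is $T$.

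Every $N\in\M$ is a quotient of a projective, and therefore of some $P\lact X$. Applying this again to the kernel gives the last claim.
\end{proof}

\begin{theorem}\label{thm:recon}
\begin{enumerate}
\item[(i)] The functor $K\colon\M\to\EM(T)$ is an equivalence, and the action transported along it extends the Kleisli action.
\item[(ii)] If the actions of $\C$ on itself and on $\M$ are right exact, then $K$ is an equivalence of $\C$-module categories $\M\to(\EM(T),\blact)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The functor $K$ preserves cokernels because $G$ does, and it sends $V\lact X$ to $TV$. The map $K\colon\M(V\lact X,N)\to\EM(T)(TV,KN)$ is bijective, since the two adjunctions identify it with the identity of $\C(V,GN)$. By Lemma~\ref{lem:pres}, Lemma~\ref{lem:exact} and \eqref{eq:beck}, $K$ is an equivalence.

We have $\iota=KI$, where $I\colon\Kl(T)\to\M$ sends $W$ to $W\lact X$ and $f$ to its transpose $\varepsilon\circ(f\lact X)$. By \eqref{eq:doctrinal}, the transpose of $(T_\sa)_{V',W'}$ is $V'\lact\varepsilon_{W'\lact X}$. So, for $g$ and $f$ as in \eqref{eq:kleisli},
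\[
I(g\lact f)=(V'\lact\varepsilon)\circ\bigl((g\otimes f)\lact X\bigr)=g\lact If .
\]
Thus $I$ is a strict module functor, and $\iota$ is strong for the transported action.

(ii) Define
\[
\widehat K\colon\M\longrightarrow\Mod(T),\qquad N\longmapsto(GR_N,\;G\varepsilon R_N).
\]
By \eqref{eq:R}, this is a strict module functor which sends $V\lact X$ to $TR_V$. It preserves cokernels, because these are pointwise in $\Mod(T)$ and each functor $G(W\lact-)$ is right exact. By Lemma~\ref{lem:exact}, it therefore takes values in $\Pres(T)$. Now $K=\ev\circ\widehat K$, and $\ev\colon\Pres(T)\to(\EM(T),\blact)$ is an equivalence of module categories. So the equivalence $K$ is a strong module functor.
\end{proof}

\subsection{From monads to module categories}

Assume now that every $V\otimes-$ is right exact, and let $T$ be any right exact lax module monad on $\C$.

\begin{theorem}\label{thm:converse}
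Equip $\EM(T)$ with any action $\blact'$ extending the Kleisli action. Then $(\EM(T),T\one)$ is a generating pair. Its associated lax module monad is $T$, and its comparison functor is the identity.
\end{theorem}

\begin{proof}
Let $\theta_{V,W}\colon V\blact'TW\to T(V\otimes W)$ be the strong module structure of $\iota$. Since $\eta$ is a module transformation, the canonical functor $\C\to\Kl(T)$ is a strict module functor. So $\theta$ makes $L_T$ a strong module functor. By \eqref{eq:lax}, $\theta_{-,\one}$ is an isomorphism of module functors $-\blact'T\one\cong L_T$, along which we identify the two. Then $\ihom{T\one,-}=U_T$, the associated monad is $T$, and the comparison functor is the identity.

By \eqref{eq:doctrinal}, the lax structure induced on $U_TL_T$ is the transpose of
\[
\theta_{V,W}\circ(V\blact'\mu_W)\circ\theta_{V,TW}^{-1}\colon T(V\otimes TW)\longrightarrow T(V\otimes W).
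\]
We have $\mu_W=\iota(\id_{TW})$, so naturality of $\theta$ on $\Kl(T)$ shows that this map is $\iota(V\lact\id_{TW})=\mu\circ T(T_\sa)$. Its transpose is the given $T_\sa$.

For projective $P$, the functor $\EM(T)(TP,-)\cong\C(P,U_T-)$ is exact, so $P\blact'T\one\cong TP$ is projective. Given a module $M$, choose an epimorphism $P\to U_TM$ with $P$ projective. Its transpose $TP\to M$ is epic, since precomposing it with $\eta_P$ returns that epimorphism. Hence $\EM(T)$ has enough projectives, and each of them is a summand of some $TP$.
\end{proof}

\begin{corollary}\label{cor:unique}
If $\blact'$ is a right exact action on $\EM(T)$ extending the Kleisli action, then the identity functor underlies an equivalence of $\C$-module categories $(\EM(T),\blact')\simeq(\EM(T),\blact)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:recon}(ii) to the generating pair of Theorem~\ref{thm:converse}.
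\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (a) is Lemma~\ref{lem:exact} and Theorem~\ref{thm:recon}(i). Part (b) is Theorem~\ref{thm:action}, Corollary~\ref{cor:unique} and Theorem~\ref{thm:recon}(ii).

For (c), part (b) gives $\M\simeq\EM(T_X)$ as module categories. Hence $(\M,X)\mapsto T_X$ is well defined and injective on equivalence classes. By Theorems~\ref{thm:action} and~\ref{thm:converse}, $T\mapsto(\EM(T),T\one)$ is a right inverse to it, and therefore its inverse.

For the dual statements, apply the above to $\C^{\mathrm{op}}$ and $\M^{\mathrm{op}}$, keeping the order of the tensor factors. This exchanges projectives with injectives, right with left adjoints, right with left exactness, and lax module monads with oplax module comonads.
\end{proof}

\begin{remark}
Suppose that $\C$ is rigid. Then every action on an abelian category is right exact, since $V\lact-$ has a right adjoint. Moreover, every lax module functor is strong \cite[Lemma~2.10]{DSPS}, so $T_X\cong-\otimes A$ for the algebra $A=\ihom{X,X}$. The usual action on $\mathrm{mod}_\C(A)=\EM(-\otimes A)$ extends the Kleisli action. Part (b) thus gives $\M\simeq\mathrm{mod}_\C(A)$, which is the rigid reconstruction theorem of \cite{SZ}.
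\end{remark}

\subsection{The exactness hypotheses}\label{sec:hyp}

Taking $T=\mathrm{Id}_\C$ shows that (b) forces each $V\otimes-$ to be right exact. The other two hypotheses are also needed.

\begin{example}
Let $\C$ be the category of finitely generated $\Bbbk[x]$-modules, and let $TW$ be the quotient of $W$ by its torsion submodule. The natural maps $V\otimes TW\to T(V\otimes W)$ make $T$ a lax module monad. Here $\EM(T)$ is the category of free modules of finite rank, which is not abelian. So (c) cannot include all lax module monads.
\end{example}

\begin{example}
Let $\C$ be the category of finite-dimensional vector spaces graded by the monoid $\{e,s\}$, with identity $e$ and $s^2=s$. Let $\M$ be the category of linear maps $f\colon N_1\to N_2$ of finite-dimensional spaces, that is, of representations of the quiver $1\to2$. Let $X$ be a projective generator of $\M$. Any idempotent endofunctor $F$ of $\M$ defines an action
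\[
V\lact N=(V_e\otimes N)\oplus(V_s\otimes FN).
\]
Take either $F=0$ or $F(f)=(\ker f\to0)$. Both functors vanish on projectives, so the two actions agree on projectives. They therefore give two generating pairs $(\M,X)$ with the same lax module monad. The module categories are inequivalent, because the simple object of degree $s$ acts as zero in only one of them. Thus the uniqueness in (b) and the bijection in (c) hold only among right exact actions.
\end{example}

\section{A Morita theorem for lax module monads}\label{sec:morita}

In \cite[Section~6]{SZ}, the relation on monads in (c) is described by bimodules, using an Eilenberg--Watts theorem. We derive this description directly from Theorem~\ref{thm:action}. We keep the assumptions of part (b) of the Main Theorem, and let $S$ and $T$ be right exact lax module monads on $\C$.

An \emph{$S$-$T$-bimodule} is a right exact $B\in\E$ with commuting actions $SB\to B$ and $BT\to B$ in $\E$. For $F\in\Mod(T)$, let $B\circ_TF\in\Mod(S)$ be the coequalizer of the two actions $BTF\rightrightarrows BF$, which exists by Lemma~\ref{lem:mod}(i). As bimodules are right exact and these coequalizers are pointwise, this product is associative and unital, just as for bimodules over rings. We call $S$ and $T$ \emph{Morita equivalent} if there are an $S$-$T$-bimodule $B$ and a $T$-$S$-bimodule $B'$ with bimodule isomorphisms $B'\circ_SB\cong T$ and $B\circ_TB'\cong S$.

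\begin{theorem}
The monads $S$ and $T$ are Morita equivalent if and only if $\EM(S)\simeq\EM(T)$ as $\C$-module categories.
\end{theorem}

\begin{proof}
Let $\Phi\colon\EM(T)\to\EM(S)$ be a module equivalence with quasi-inverse $\Psi$. By the proof of Theorem~\ref{thm:converse}, $T=U_TL_T$ and $S=U_SL_S$ as lax module monads. So the counits make $B=U_S\Phi L_T$ and $B'=U_T\Psi L_S$ into bimodules. By \eqref{eq:beck}, the counit $L_SU_S\to\mathrm{Id}$ is the pointwise coequalizer of the two maps $L_SU_SL_SU_S\rightrightarrows L_SU_S$. Since $U_T\Psi$ is right exact, this counit induces a bimodule isomorphism $B'\circ_SB\cong U_T\Psi\Phi L_T\cong T$. Symmetrically, $B\circ_TB'\cong S$.

Conversely, let $B$ and $B'$ form a Morita equivalence. Then $B\circ_T-$ and $B'\circ_S-$ are quasi-inverse equivalences between $\Mod(T)$ and $\Mod(S)$. They commute with precomposition, so they are strong module functors. By Theorem~\ref{thm:action}, it suffices to show that they exchange $\Pres(T)$ and $\Pres(S)$.

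Call a morphism $u$ an \emph{$\ev$-isomorphism} if $u_\one$ is invertible. Both equivalences preserve $\ev$-isomorphisms, since $(B\circ_TF)\one$ is the coequalizer of $BT(F\one)\rightrightarrows B(F\one)$, and similarly for $B'$. It therefore suffices to prove that
\[
F\in\Pres(T)\iff\Mod(T)(F,u)\text{ is bijective for every $\ev$-isomorphism }u .
\]
The forward implication follows from \eqref{eq:adj}. For the converse, the counit $u\colon\Lambda(F\one)\to F$ of \eqref{eq:adj} is an $\ev$-isomorphism, so it has a section $\sigma$. Then $(\sigma u)_\one=\id$, and $\sigma u=\id$ because $\ev$ is faithful on $\Pres(T)$. Hence $F\cong\Lambda(F\one)$ lies in $\Pres(T)$.
\end{proof}

\end{document}
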